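\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{{\mathbb G_n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Invariant distances on the symmetrized polydisc]
{Sharp comparison of the invariant distances on the symmetrized polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lempert function of the symmetrized $n$-disc exceeds the Carath\'eodory distance at most by a summand of order $\log n$, and at most by a factor of order $n/\log n$. Both orders are optimal. The Carath\'eodory metric at the origin is also determined, in all directions, up to a constant independent of $n$.
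\end{abstract}

\maketitle

\section{Introduction}

By Lempert's theorem \cite{Lem}, the Carath\'eodory distance $c_D$, the Kobayashi distance $k_D$ and the Lempert function $\tilde k_D$ of a convex domain $D$ are equal. The same holds on several non-convex domains coming from control theory: the symmetrized bidisc $\mathbb G_2$ \cite{AY, Cos1}, the tetrablock \cite{EKZ} and, as was shown recently, the pentablock and the hexablock \cite{Edi}.

The symmetrized polydisc $\G$, $n\ge3$, is different. Its Lempert function, which governs the two-point spectral Nevanlinna--Pick problem for $n\times n$ matrices (cf. \cite{Cos2}), is not a distance \cite{NPZ}. Nikolov, Pflug, Thomas and Zwonek \cite{NPTZ} proved, with the help of a computer, that $k_{\mathbb G_3}\ne c_{\mathbb G_3}$; their lower bound for the largest quotient is less than $1.001$. They also showed that the Carath\'eodory metric $\gamma_\G(0;\cdot)$ differs from its natural lower bound
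$$\rho_n(X)=\frac1n\max_{|\lambda|=1}\Big|\sum_{j=1}^njX_j\lambda^{j-1}\Big|,$$
although on each fixed basis vector the two are asymptotically equal. These results show that Lempert's theorem fails on $\G$, but not by how much.

Here we find the exact order of the failure. We prove that, on all of $\G\times\G$,
$$\tilde k_\G\le c_\G+4\log(2n)\qquad\text{and}\qquad\tilde k_\G\le C\frac n{\log n}\,c_\G,$$
where $C$ is an absolute constant (Theorems \ref{add} and \ref{mult}). Neither order can be improved. In fact, each of the quotients $k_\G/c_\G$ and $\tilde k_\G/k_\G$ reaches the order $n/\log n$ (Theorem \ref{sharp}). The first inequality comes with an explicit formula for the three functions, valid up to the same error.

Next, we show that
$$\rho_n\le\gamma_\G(0;\cdot)\le C\rho_n,$$
and that $\gamma_\G(0;\cdot)/\rho_n\to1$ uniformly on the span of the first $o(n)$ basis vectors (Theorem \ref{car}). This cannot be obtained by estimating the Kobayashi metric. Indeed, we prove finally that at the origin the largest quotient of the Kobayashi--Buseman and Carath\'eodory metrics has the exact order $\log n$ (Theorem \ref{kob}). The proof of Theorem \ref{car} uses discs which are only approximately holomorphic.

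\section{Background}

Throughout, $n\ge2$, $\D$ is the unit disc and $\T=\partial\D$. The letter $C$ denotes positive constants, which are absolute unless stated otherwise. Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be the elementary symmetric polynomials in $n$ variables, and let $\sigma_0=1$. Then $\G=\sigma(\D^n)$. The standard basis of $\C^n$ is denoted by $e_1,\dots,e_n$.

For a domain $D\subset\C^n$ one defines (cf. \cite{JP})
\begin{align*}
c_D(z,w)&=\sup\{\tanh^{-1}|f(w)|:f\in\mathcal O(D,\D),\ f(z)=0\},\\
\gamma_D(z;X)&=\sup\{|f'(z)X|:f\in\mathcal O(D,\D)\},\\
\tilde k_D(z,w)&=\inf\{\tanh^{-1}|\zeta|:\varphi(0)=z,\ \varphi(\zeta)=w\},\\
\kappa_D(z;X)&=\inf\{\alpha>0:\varphi(0)=z,\ \alpha\varphi'(0)=X\}.
\end{align*}
Here $\varphi$ runs over $\mathcal O(\D,D)$ or, equivalently, over the set $\mathcal O(\overline\D,D)$ of discs holomorphic near $\overline\D$. The largest pseudodistance below $\tilde k_D$ is $k_D$. The largest seminorm below $\kappa_D(z;\cdot)$ is the Kobayashi--Buseman metric $\hat\kappa_D(z;\cdot)$. One has $c_D\le k_D\le\tilde k_D$ and $\gamma_D\le\hat\kappa_D\le\kappa_D$.

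Since $\G$ is taut \cite{EZ}, these metrics are the derivatives of the corresponding functions (see \cite{JP, Kob, Pang}):
\begin{equation}\label{der}
(\gamma_\G,\hat\kappa_\G,\kappa_\G)(z;X)=\lim_{t\to0}\frac{(c_\G,k_\G,\tilde k_\G)(z,z+tX)}{|t|}.
\end{equation}

We identify points $z$ and vectors $X$ with the polynomials
$$Q_z(x)=1+\sum_{j=1}^n(-1)^jz_jx^j,\qquad P_X(x)=\sum_{j=1}^n(-1)^jX_jx^j.$$
Then $Q_{\sigma(a)}(x)=\prod_j(1-a_jx)$, and $z\in\G$ exactly when $Q_z$ has no zeros in $\overline\D$. For functions, $\|\cdot\|$ is the supremum norm on $\T$. Thus $\rho_n(X)=\|P_X'\|/n$. It is known that $\rho_n\le\gamma_\G(0;\cdot)$ (see \cite{NPTZ}). The affine disc $\zeta\mapsto Q_z+\zeta P_X$ shows that
\begin{equation}\label{aff}
\gamma_\G(z;X)\le\kappa_\G(z;X)\le\|P_X/Q_z\|.
\end{equation}

Our lower bounds for the Kobayashi metric rest on a form of the lifting theorem of Bercovici, Foias and Tannenbaum \cite{BFT}. We recall its short proof. For a matrix $A$ with operator norm $\|A\|<1$, put $D=(I-A^*A)^{1/2}$ and $D_*=(I-AA^*)^{1/2}$.

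\begin{lemma}\label{lift}
Let $\varphi\in\mathcal O(\overline\D,\G)$. There are an $n\times n$ matrix $A$ with $\|A\|<1$ and a holomorphic matrix function $S$ on $\D$ with $\|S(\zeta)\|\le|\zeta|$ such that $Q_{\varphi(\zeta)}(x)=\det(I-xA(\zeta))$, where
$$A(\zeta)=A+D_*S(\zeta)(I+A^*S(\zeta))^{-1}D.$$
In particular, $A'(0)=D_*S'(0)D$ and $\|S'(0)\|\le1$.
\end{lemma}

\begin{proof}
Let $Z(\zeta)$ be the companion matrix with $\det(I-xZ(\zeta))=Q_{\varphi(\zeta)}(x)$. The series $W=\sum_{j\ge0}Z^{*j}Z^j$ converges uniformly on $\T$. We have $W\ge I$ and $Z^*WZ=W-I\le(1-\eps)W$ for some $\eps>0$. By the factorization theorem of Wiener and Masani \cite{WM}, $W=V^*V$ a.e. on $\T$, where $V$ and $V^{-1}$ are bounded and holomorphic on $\D$. Hence $A(\zeta)=(VZV^{-1})(\zeta)$ takes values in the open unit ball of matrices. Put $A=A(0)$. The map $S\mapsto A+D_*S(I+A^*S)^{-1}D$ is the M\"obius automorphism of this ball sending $0$ to $A$. The Schwarz lemma completes the proof.
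\end{proof}

\section{The difference $\tilde k_\G-c_\G$ does not exceed $4\log(2n)$}

For $z=\sigma(a)$ and $w=\sigma(b)$ in $\G$, consider the matching distance
$$d_n(z,w)=\min_\nu\max_{1\le j\le n}c_\D(a_j,b_{\nu(j)}),$$
where $\nu$ runs over all permutations.

\begin{theorem}\label{add}
$d_n-4\log(2n)\le c_\G\le k_\G\le\tilde k_\G\le d_n$.
\end{theorem}

\begin{proof}
The last inequality follows by applying $\sigma$ to discs in $\D^n$.

To prove the first one, let $d=d_n(z,w)>0$. As is usual in estimates of spectral variation (cf. \cite{BDM}), we start from Hall's marriage theorem. It gives non-empty sets $I,J\subset\{1,\dots,n\}$ with $|I|+|J|=n+1$ such that $c_\D(a_i,b_j)\ge d$ for $i\in I$, $j\in J$. Put $m=|J|$.

Let $\Pi$ be the right half-plane. For $i\in I$ and $j\in J$ take a conformal map $y_{ij}:\D\to\Pi$ with $y_{ij}(a_i)=1$ and $y_{ij}(b_j)\in[e^{2d},\infty)$. Put $E=\{a_1,\dots,a_n,b_1,\dots,b_n\}$ and
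$$f_{ij}=\sum_{x\in E}\Big(\frac1{y_{ij}}+\frac1{|y_{ij}(x)|}\Big)^{-1}\in\mathcal O(\D,\Pi).$$
Each term has modulus at most $|y_{ij}|$. The term indexed by $x$ has real part $|y_{ij}(x)|/2$ at $x$. Hence, on $E$, the quotient $\omega=f_{ij}/|y_{ij}|$ satisfies $\re\omega\ge1/2$ and $|\omega|\le2n$. Since $e^{2c_\Pi(\omega,1)}\le(1+|\omega|^2)/\re\omega$, we get
\begin{equation}\label{near}
c_\Pi(f_{ij}(x),|y_{ij}(x)|)\le\log(3n),\qquad x\in E.
\end{equation}

We need two properties of $\sigma_m/\sigma_{m-1}$. First, it maps $\Pi^n$ into $\Pi$. Indeed, let $\xi\in\Pi^n$ and let $R$ be the $(n-m)$-th derivative of $\prod_l(x+\xi_l)$. By the Gauss--Lucas theorem the zeros of $R$ lie in $-\Pi$, so
$$(n-m+1)\sigma_{m-1}(\xi)/\sigma_m(\xi)=R'(0)/R(0)\in\Pi.$$
Secondly, if the $\xi_l$ are positive and $\xi^*$ is the $m$-th largest of them, then
\begin{equation}\label{order}
\xi^*/n\le\sigma_m(\xi)/\sigma_{m-1}(\xi)\le n\xi^*.
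\end{equation}
This is because any set of $m-1$ indices misses an index $l$ with $\xi_l\ge\xi^*$, and any set of $m$ indices contains one with $\xi_l\le\xi^*$.

For $x\in\D^n$ set
$$\xi_l=\sum_{j\in J}\Big(\sum_{i\in I}\frac1{f_{ij}(x_l)}\Big)^{-1},\qquad F(\sigma(x))=\frac{\sigma_m(\xi)}{\sigma_{m-1}(\xi)}.$$
By symmetry this defines $F\in\mathcal O(\G,\Pi)$. Let $F_z$ and $F_w$ be the positive numbers given by the same formulas for $x=a$ and $x=b$, with $|y_{ij}|$ in place of $f_{ij}$. The Schwarz--Pick lemma on a product of half-planes and \eqref{near} give
$$c_\Pi(F(z),F_z)\le\log(3n),\qquad c_\Pi(F(w),F_w)\le\log(3n).$$
In the formula for $F_z$ one has $\xi_l\le n$ for the $n-m+1$ indices $l\in I$. So $F_z\le n^2$ by \eqref{order}. In the formula for $F_w$ one has $\xi_l\ge e^{2d}/n$ for the $m$ indices $l\in J$. So $F_w\ge e^{2d}/n^2$. Therefore
$$c_\G(z,w)\ge d-2\log n-2\log(3n)\ge d-4\log(2n).$$
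\end{proof}

\section{The proof of the inequality $\tilde k_\G\le C\frac n{\log n}c_\G$}

Theorem \ref{add} does not control the quotient $\tilde k_\G/c_\G$ for nearby points. This section deals with them.

\begin{theorem}\label{mult}
There is an absolute constant $C$ such that
$$\tilde k_\G\le C\frac n{\log n}\,c_\G\qquad\text{and}\qquad\kappa_\G\le C\frac n{\log n}\,\gamma_\G.$$
\end{theorem}

The main step is the next lemma.

\begin{lemma}\label{short}
There is an absolute constant $\eps>0$ with the following property. If $\delta:=\tanh c_\G(z,w)\le\eps(\log n)^2/n$, then
$$\tilde k_\G(z,w)\le\frac{n\delta}{\eps\log n}.$$
\end{lemma}

For the pairs not covered by the lemma one has
$$4\log(2n)\le8\log n\le\frac{8n}{\eps\log n}\,c_\G(z,w),$$
and Theorem \ref{add} applies. This gives the first inequality of Theorem \ref{mult}. The second one then follows from \eqref{der}.

\begin{proof}[Proof of Lemma \ref{short}]
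The functions $Q_z^{1-s}Q_w^s$ join $Q_z$ to $Q_w$ and have no zeros in $\overline\D$, but they are not polynomials. We shall turn them into polynomials of degree at most $n$ by a small multiplicative correction. We may assume that $0<\delta\le1/2$.

\smallskip
{\it Step 1: the use of the Carath\'eodory distance.} For $z=\sigma(a)$ and $x\in\D$ put
$$F_x(z)=\prod_{j=1}^n\frac{\bar x-a_j}{1-xa_j},\qquad B_z(x)=\prod_{j=1}^n\frac{x-\bar a_j}{1-a_jx}.$$
(Such products occur in the Schwarz lemma of \cite{NR}.) Then $F_x\in\mathcal O(\G,\D)$ and $\overline{B_z(x)}=F_x(z)Q_z(x)/\overline{Q_z(x)}$. Write $B=B_z$, let $q=\log(Q_w/Q_z)$ with $q(0)=0$, and put
$$\theta=q-\bar q,\qquad u=e^{-\theta}\,\overline{B_w}-\overline B.$$
These functions of $x$ are smooth on $\overline\D$, and
$$|u(x)|=|F_x(w)-F_x(z)|\le\delta|1-\overline{F_x(z)}F_x(w)|\le\delta(1-|B(x)|^2+|u(x)|).$$
Hence, with $\partial=\partial/\partial x$,
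\begin{equation}\label{u}
|u|\le2\delta(1-|B|^2),\qquad\partial u=-q'(\overline B+u).
\end{equation}
In particular, $u=0$ on $\T$. So on $\T$ one has $|q'|=|\partial u|=\frac12|\partial u/\partial r|\le2\delta|B'|$, where $r=|x|$. The mean value of $|B'|$ on $\T$ is $n$. Using also Hardy's inequality $\|q\|\le\pi\|q'\|_{H^1}$, we obtain
\begin{equation}\label{q}
\|q'\|_{H^1}\le2n\delta,\qquad\|\theta\|\le4\pi n\delta.
\end{equation}

\smallskip
{\it Step 2: two small Hankel operators.} Set
$$R=\frac{\eps\log n}{n\delta},\qquad\Omega=\{s\in\C:\operatorname{dist}(s,[0,1])<R\}.$$
Let $\eps\le1/(16\pi)$. Since $\theta$ is purely imaginary, \eqref{q} gives $|e^{\pm s\theta}|\le n^{1/4}$ on $\overline\D$ for $s\in\Omega$. Put $G_s=(\overline B+su)e^{s\theta}$. On $\T$ one has $G_s=\overline Be^{s\theta}$ and $1/G_s=\overline{G_{\bar s}}$. By \eqref{u},
\begin{equation}\label{dG}
\partial G_s=s(s-1)\,q'u\,e^{s\theta}.
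\end{equation}

Let $\pi_+$ and $\pi_-$ be the projections of $L^2(\T)$ onto the strictly positive and the strictly negative frequencies. For $g\in\overline{H^\infty}$ (the complex conjugates of bounded holomorphic functions) put $H_sg=\pi_+(G_sg)$. By Stokes' formula, for $j\ge1$ the $j$-th Fourier coefficient of $G_sg$ is $\frac1\pi\int_\D\bar y^{j-1}g\,\partial G_s\,dA$, where $dA$ is the area measure. Thus
\begin{equation}\label{H}
H_sg(x)=\frac x\pi\int_\D\frac{g(y)\,\partial G_s(y)}{1-\bar yx}\,dA(y),\qquad x\in\D.
\end{equation}
For a measurable set $U\subset\D$ one has
$$\int_U\frac{dA(y)}{|1-\bar yx|}\le\int_U\frac{dA(y)}{|y-x|}\le2\sqrt{\pi\operatorname{area}(U)}.$$
So $dA(y)/|1-\bar yx|$ is a Carleson measure, uniformly in $x\in\D$. By Carleson's embedding theorem (cf. \cite{Gar}), the integral of $|q'|$ against it is at most $C\|q'\|_{H^1}$. It follows from \eqref{u}--\eqref{H} that $H_s$ maps $\overline{H^\infty}$ into $H^\infty$, depends holomorphically on $s\in\Omega$, and
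$$\|H_s\|\le C(1+R)^2\,n\delta^2\,n^{1/4}\le C\eps^2(\log n)^4n^{-3/4}.$$
Fix $\eps$ so small that the right-hand side is at most $\frac14n^{-1/4}$ for all $n\ge2$. The operator
$$\widetilde H_s:H^\infty\to\overline{H^\infty},\qquad\widetilde H_sf=\pi_-(f/G_s)=\overline{H_{\bar s}\bar f},$$
is also holomorphic in $s$ and has the same bound.

\smallskip
{\it Step 3: the disc.} Define functions on $\T$ by
$$g_s=(I-\widetilde H_sH_s)^{-1}1\in\overline{H^\infty},\qquad h_s=g_s-(H_sg_s)/G_s.$$
Then $\|g_s-1\|\le1/15$ and $\|h_s-1\|\le1/15+4/15=1/3$. Moreover,
$$\pi_-h_s=\pi_-g_s-\widetilde H_sH_sg_s=0,\qquad\pi_+(G_sh_s)=H_sg_s-H_sg_s=0.$$
By the first equality, $Q^{(s)}=Q_ze^{sq}h_s/h_s(0)$ is a bounded holomorphic function, and it is bounded away from zero on $\D$. On $\T$ one has $\bar x^nQ_z=\overline{Q_zB}$, so
$$h_s(0)\,\bar x^nQ^{(s)}=\overline{Q_z}\,e^{s\bar q}\,G_sh_s.$$
By the second equality, this function has no positive frequencies. Hence $Q^{(s)}$ is a polynomial of degree at most $n$, and $s\mapsto Q^{(s)}$ is a holomorphic map from $\Omega$ to $\G$.

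By \eqref{dG}, $H_0=H_1=0$. Thus $h_0=h_1=1$, $Q^{(0)}=Q_z$ and $Q^{(1)}=Q_w$. The domain $\Omega$ is simply connected and contains the disc of radius $R$ about each point of $[0,1]$. Therefore $\tilde k_\G(z,w)\le\tilde k_\Omega(0,1)=k_\Omega(0,1)\le1/R$.
\end{proof}

\noindent{\bf Remark.} The function $h_s$ lies in the kernel of a Toeplitz operator. This way of expressing a bound on the spectrum is familiar from Beurling--Malliavin theory (cf. \cite{MP}). It will be used again in Section 6.

\section{The orders $\log n$ and $n/\log n$ are optimal}

\begin{theorem}\label{sharp}
One has $\sup(\tilde k_\G-k_\G)\ge\frac12\log n-2$. As $n\to\infty$, each of the numbers
$$\sup\frac{k_\G}{c_\G},\qquad\sup\frac{\tilde k_\G}{k_\G},\qquad\sup\frac{\hat\kappa_\G}{\gamma_\G},\qquad\sup\frac{\kappa_\G}{\hat\kappa_\G}$$
is at least $(\frac12-o(1))\,n/\log n$.
\end{theorem}

This follows from \eqref{der} and the next proposition. Take $t=1/(n\log n)$ in (a), noting that $n(1-t^{2/n})\le2\log(1/t)$, and take $t=1/\log n$ in (b).

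\begin{proposition}\label{ex}
(a) If $0\le t\le1/2$, then
$$\kappa_\G(te_n;e_1)=\hat\kappa_\G(te_n;e_1)=\frac1{n(1-t^{2/n})},\qquad\gamma_\G(te_n;e_1)\le\frac1n+5t.$$

(b) If $0<t\le1$ and $X=ne_1+te_n$, then
$$\hat\kappa_\G(0;X)\le1+t,\qquad\kappa_\G(0;X)\ge\frac n{1+2\log(2n/t)}.$$

(c) If $z=e_n/2$ and $w=\sigma(1/2,\dots,1/2)$, then
$$k_\G(z,w)\le\log3,\qquad\tilde k_\G(z,w)\ge\frac12\log\frac n{\log4}.$$
\end{proposition}

\begin{proof}
Let $\varphi$ and $A$ be as in Lemma \ref{lift}. Then $\varphi_1(\zeta)=\tr A(\zeta)$ and $\varphi_n(\zeta)=\det A(\zeta)$. Let $s_1\ge\dots\ge s_n$ be the singular values of $A$, and put
$$\Delta=\tr D^2=\tr D_*^2=\sum_j(1-s_j^2).$$
By the Cauchy--Schwarz inequality, $|\tr(D_*KD)|\le\Delta\|K\|$ for any matrix $K$. Hence
\begin{equation}\label{trace}
|\varphi_1'(0)|\le\Delta,\qquad|\varphi_1(\zeta)-\varphi_1(0)|\le\frac{|\zeta|}{1-|\zeta|}\,\Delta.
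\end{equation}
By the inequality between the arithmetic and geometric means,
\begin{equation}\label{amgm}
\Delta\le n(1-|\varphi_n(0)|^{2/n}).
\end{equation}

(a) By \eqref{trace} and \eqref{amgm}, $\kappa_\G(te_n;X)\ge|X_1|/(n(1-t^{2/n}))$ for all $X$. The right-hand side is a seminorm, so it bounds $\hat\kappa_\G(te_n;X)$ from below too. Conversely, write $te_n=\sigma(a)$; then $|a_j|=t^{1/n}$ for all $j$. For the disc
$$\varphi(\zeta)=\sigma\Big(\frac{a_1+\zeta}{1+\bar a_1\zeta},\dots,\frac{a_n+\zeta}{1+\bar a_n\zeta}\Big)$$
one has $\varphi_j'(0)=(1-t^{2/n})(n-j+1)\sigma_{j-1}(a)$, that is, $\varphi'(0)=n(1-t^{2/n})e_1$. This proves the equalities.

Let now $f\in\mathcal O(\G,\D)$ and $\psi(\lambda)=f'(\lambda e_n)e_1$. The case $t=0$ above gives $|\psi(0)|\le1/n$. By \eqref{aff}, $|\psi(\lambda)|\le2$ for $|\lambda|\le1/2$. The Schwarz lemma yields $|\psi(t)-\psi(0)|\le5t$.

(b) The first inequality holds because $\kappa_\G(0;ne_1)=1$ and $\kappa_\G(0;e_n)\le1$. Let $\varphi(0)=0$ and $\alpha\varphi'(0)=X$. We may assume that $\alpha\le2n$. The matrix $A$ is nilpotent. So $s_n=0$, and the adjugate of $A$ has rank at most one and norm $s_1\cdots s_{n-1}$. Thus
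$$t/\alpha=|\tr(\operatorname{adj}(A)A'(0))|\le s_1\cdots s_{n-1}.$$
Since $1-s^2\le2\log(1/s)$, \eqref{trace} gives
$$n/\alpha\le\Delta\le1+2\log(\alpha/t)\le1+2\log(2n/t).$$

(c) The discs $\zeta e_n$ and $\sigma(\zeta,\dots,\zeta)$ show that $k_\G(z,w)\le2\tanh^{-1}(1/2)=\log3$. If $\varphi(0)=z$ and $\varphi(\zeta)=w$, then $\Delta\le\log4$ by \eqref{amgm}. Since $w_1-z_1=n/2$, \eqref{trace} gives $(1+|\zeta|)/(1-|\zeta|)\ge n/\log4$.
\end{proof}

\noindent{\bf Remarks.} (i) For $n\ge3$ and small $t>0$, part (a) gives $\hat\kappa_\G(te_n;e_1)>\gamma_\G(te_n;e_1)$. So the inequality $k_\G\ne c_\G$ needs no computer calculations.

(ii) We do not know whether the constant $1/2$ in front of $n/\log n$ is optimal.

\section{Estimates for $\gamma_\G(0;X)$}

\begin{theorem}\label{car}
(a) For any $\eps>0$ there is $\eta>0$, independent of $n$, such that
$$\gamma_\G(0;X)\le(1+\eps)\rho_n(X)\quad\text{whenever }X_j=0\text{ for }j>\eta n.$$

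(b) There is an absolute constant $C$ such that $\rho_n\le\gamma_\G(0;\cdot)\le C\rho_n$ on $\C^n$.
\end{theorem}

\begin{proof}
(a) Write $P=P_X$. We may assume that $\|P'\|=n$ and $\eta\le1/2$. Fix $r\in(0,1)$. In this part of the proof the constants $C$ depend only on $r$. We shall construct a smooth map $\psi:\{|\zeta|\le r\}\to\G$ which is tangent to $X$ at $0$ and whose $\bar\partial$-derivative is small in the Kobayashi metric.

\smallskip
{\it Step 1: the phase.} Put $u(x)=-xP'(x)/n$, so that $\|u\|=1$, and
$$q_\zeta(x)=\int_0^x\frac{\zeta P'(y)}{1-\zeta u(y)}\,dy=\zeta P(x)+O(\zeta^2).$$
By the substitution $x=e^{i\tau/n}$ we regard functions on $\T$ as $2\pi n$-periodic functions of $\tau\in\mathbb R$. Then $x^j$ has frequency $j/n$. Let $\mathcal C$ and $\mathcal C^1$ be the spaces of continuous and of continuously differentiable functions of this kind, with the usual norms in the variable $\tau$.

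Set $\phi(\tau)=\tau-2\im q_\zeta(e^{i\tau/n})$. Then
$$e^{-i\phi}=\bar x^ne^{q_\zeta-\overline{q_\zeta}},\qquad\phi'=\re\frac{1+\zeta u}{1-\zeta u}\ge3a,\quad\text{where }a=\frac{1-r}{3(1+r)}.$$
By Bernstein's inequality, $|du/d\tau|\le\eta$. Hence $|\phi''|\le C\eta$. Also $\phi'$, $\phi''$ and their derivatives of any fixed order in $\re\zeta$ and $\im\zeta$ are bounded independently of $n$, $X$ and $\eta$.

\smallskip
{\it Step 2: smooth cut-offs of frequencies.} Fix a smooth function $\mu$ with $\mu=0$ on $(-\infty,-a]$ and $\mu=1$ on $[0,\infty)$. For $b\in\mathbb R$ let $M_b$ be the multiplier $e^{i\xi\tau}\mapsto\mu(\xi-b)e^{i\xi\tau}$ on periodic $L^2$ functions. Put $N=I-M_{2a}$. Then
\begin{equation}\label{disj}
NM_b=M_bN=0\quad\text{and}\quad M_b1=0\qquad\text{for }b\ge3a.
\end{equation}
This applies, in particular, to $b=1$. For $f\in\mathcal C^1$,
$$M_bf(\tau)=\frac12f(\tau)+\mathrm{p.v.}\int_{\mathbb R}\frac{v(t)}te^{ibt}f(\tau-t)\,dt,$$
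where $v(t)=\frac i{2\pi}\int\mu'(\xi)e^{i\xi t}d\xi$ is a Schwartz function. Therefore
\begin{equation}\label{N}
|Nf(\tau_0)|\le C\sup_\tau\frac{|f(\tau)|+|f'(\tau)|}{1+|\tau-\tau_0|},\qquad\tau_0\in\mathbb R.
\end{equation}

Let $T=e^{i\phi}M_0e^{-i\phi}$ and $E=T-M_1$; both depend on $\zeta$. With $\beta(\tau,t)=\int_0^1\phi'(\tau-st)\,ds$ we have, for $g\in\mathcal C$,
$$(T-M_b)g(\tau)=\int_{\mathbb R}K_b(\tau,t)g(\tau-t)\,dt,\qquad K_b=iv(t)\int_b^{\beta(\tau,t)}e^{ity}dy.$$
The derivative of this function is given by the same integral with the kernel $(\partial_\tau+\partial_t)K_b$. Take first $b=1$. By Step 1, both kernels and their $\zeta$-derivatives of any fixed order are $O((1+|t|)^{-2})$. So $E:\mathcal C\to\mathcal C^1$ and $NE:\mathcal C\to\mathcal C$ are smooth in $\zeta$, and their derivatives of order $0,1,2,3$ have norms at most $C$.

Now fix $\tau_0$ and take $b=\phi'(\tau_0)$. Then
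$$|\beta-b|\le C\eta(|\tau-\tau_0|+|t|),\qquad|\partial_\tau\beta|+|\partial_t\beta|\le C\eta.$$
Hence $f=(T-M_b)g$ satisfies
$$|f(\tau)|+|f'(\tau)|\le C\eta(1+|\tau-\tau_0|)\|g\|.$$
By \eqref{disj}, $NEg=Nf$ and $E1=(T-M_b)1$. Evaluating at $\tau_0$ and using \eqref{N}, we get
\begin{equation}\label{small}
\|NE\|_{\mathcal C\to\mathcal C}\le C\eta,\qquad\|E1\|\le C\eta.
\end{equation}

\smallskip
{\it Step 3: the disc.} For small $\eta$ put
$$g_\zeta=(I-NE)^{-1}1,\qquad h_\zeta=g_\zeta-Eg_\zeta=1-M_{2a}Eg_\zeta.$$
The last expression shows that $h_\zeta$ belongs to the disc algebra and equals $1$ at $x=0$. By \eqref{small}, $\|h_\zeta-1\|\le C\eta\le1/2$. Since $g_\zeta=1+NEg_\zeta$, \eqref{disj} gives $M_1g_\zeta=0$. Thus $h_\zeta=g_\zeta-Tg_\zeta$, and
$$\bar x^ne^{q_\zeta}h_\zeta=e^{\overline{q_\zeta}}\,e^{-i\phi}h_\zeta=e^{\overline{q_\zeta}}\,(I-M_0)(e^{-i\phi}g_\zeta)$$
has no positive frequencies. So $e^{q_\zeta}h_\zeta$ is a polynomial of degree at most $n$ without zeros in $\overline\D$. It equals $Q_{\psi(\zeta)}$ for a point $\psi(\zeta)\in\G$.

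At $\zeta=0$ one has $\phi=\tau$, $E=0$ and $h_0=1$. Let a dot denote a real directional derivative at $\zeta=0$. The frequencies of $\dot\phi$ lie in $[-\eta,\eta]$, so
$$\dot E1=i\dot\phi\,M_11-iM_1\dot\phi=0,\qquad\dot h=-M_{2a}\dot E1=0.$$
Consequently $\psi(0)=0$ and $\partial_\zeta\psi(0)=X$.

For each $\tau$, the function $\zeta\mapsto h_\zeta(\tau)-1$ on $\{|\zeta|\le r\}$ has $C^0$ norm at most $C\eta$ and $C^3$ norm at most $C$. By the standard interpolation inequality, its $C^2$ norm is at most $C\eta^{1/3}$. Since $\dot h=0$, we get $\|\partial_{\bar\zeta}h_\zeta\|\le C\eta^{1/3}|\zeta|$.

Let $F\in\mathcal O(\G,\D)$ and $\Phi=F\circ\psi$. As $q_\zeta$ is holomorphic in $\zeta$, \eqref{aff} gives
$$|\partial_{\bar\zeta}\Phi|\le\|\partial_{\bar\zeta}h_\zeta/h_\zeta\|\le C\eta^{1/3}|\zeta|.$$
By the Cauchy--Green formula,
$$|F'(0)X|=\Big|\frac1{2\pi i}\int_{|\zeta|=r}\frac{\Phi\,d\zeta}{\zeta^2}-\frac1\pi\int_{|\zeta|<r}\frac{\partial_{\bar\zeta}\Phi}{\zeta^2}\,dA\Big|\le\frac1r+C\eta^{1/3}.$$
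It remains to choose first $r$ and then $\eta$.

\smallskip
(b) Fix a smooth function $\chi$ supported in $(-1,1)$ and equal to $1$ on $[-1/2,1/2]$. For $d>0$ put $X^d=\sum_j\chi(j/d)X_je_j$. Then $P_{X^d}(x)=\int P_X(xe^{-it/d})\check\chi(t)\,dt$, where $\check\chi$ is a Schwartz function with integral $1$. Therefore
\begin{equation}\label{cut}
\rho_n(X^d)\le C\rho_n(X),\qquad\|P_{X-X^d}\|\le C\frac nd\,\rho_n(X).
\end{equation}
Take $d=\eta n$, where $\eta$ corresponds to $\eps=1$. Apply (a) to $X^d$ and \eqref{aff} to $X-X^d$. Since $\gamma_\G(0;\cdot)$ is a norm, (b) follows.
\end{proof}

\section{Estimates for $\hat\kappa_\G(0;X)$}

In contrast to Theorem \ref{car}, the Kobayashi--Buseman metric at the origin is not comparable to $\rho_n$ uniformly in $n$.

\begin{theorem}\label{kob}
There is an absolute constant $C$ such that
$$C^{-1}\log n\le\max_{X\ne0}\frac{\hat\kappa_\G(0;X)}{\gamma_\G(0;X)}\le C\log n.$$
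\end{theorem}

\begin{proof}
{\it The upper bound.} Let $Y\ne0$ and $m=\deg P_Y$. The disc $\zeta\mapsto(1+\zeta P_Y/\|P_Y\|)^{\lfloor n/m\rfloor}$ shows that
$$\kappa_\G(0;Y)\le\|P_Y\|/\lfloor n/m\rfloor\le2m\|P_Y\|/n.$$
With the notation of \eqref{cut}, $X^1=0$ and $X^d=X$ for $d\ge2n$. So $X$ is the sum of at most $C\log n$ vectors $Y=X^{2d}-X^d$, $d=1,2,4,\dots$. For each of them $m\le2d$, and hence $\kappa_\G(0;Y)\le C\rho_n(X)$ by \eqref{cut}. Thus $\hat\kappa_\G(0;X)\le C\rho_n(X)\log n$.

\smallskip
{\it The lower bound.} Let $g\in H^\infty$ and $g(x)(1-x)^{-2}=\sum_{j\ge1}b_jx^{j-1}$. Write $P_X=\sum_jp_jx^j$. We claim that
\begin{equation}\label{dual}
\Big|\sum_{j=1}^nb_jp_j\Big|\le n\|g\|\,\hat\kappa_\G(0;X).
\end{equation}
The left-hand side is a seminorm in $X$. So it suffices to bound it by $n\|g\|$ when $X=\varphi'(0)$, $\varphi\in\mathcal O(\overline\D,\G)$ and $\varphi(0)=0$. In this case the matrix $A$ from Lemma \ref{lift} is nilpotent. Differentiating the determinant, we get $p_j=-\tr(A^{j-1}A'(0))$. Hence
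$$\sum_jb_jp_j=-\tr\big(g(A)\,(I-A)^{-1}D_*\,S'(0)\,D(I-A)^{-1}\big).$$
By von Neumann's inequality, $\|g(A)\|\le\|g\|$. The squares of the Hilbert--Schmidt norms of $(I-A)^{-1}D_*$ and $D(I-A)^{-1}$ are both equal to $\re\tr\big((I+A)(I-A)^{-1}\big)=n$. This proves \eqref{dual}.

Take $g(x)=(1-x)^i$ and $p_j=j^{-2+i}$, $1\le j\le n$. Then $\|g\|\le e^{\pi/2}$ and $b_j=j^{1-i}/\Gamma(2-i)+O(1)$. So \eqref{dual} gives
$$n\hat\kappa_\G(0;X)\ge C^{-1}\log n-C.$$
On the other hand, the sums $\sum_{j\le n}j^{-1+i}x^j$ are bounded uniformly in $n$ and $x\in\T$. For $x=1$ this follows by comparison with an integral. For $x\ne1$, replacing $x^j$ by $1$ in the terms with $j\le1/|1-x|$ changes the sum by at most $1$, and the sum of the remaining terms is bounded by Abel summation. Thus $n\rho_n(X)\le C$, and $n\gamma_\G(0;X)\le C$ by Theorem \ref{car}. This proves the lower bound for large $n$. For the other $n$ it is enough that the quotient is at least $1$.
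\end{proof}

\noindent{\bf Remark.} Fix $X\in\C^m$ and regard it as a vector of $\C^n$, $n\ge m$. Theorem \ref{car}(a) gives
$$\lim_{n\to\infty}n\gamma_\G(0;X)=\max_{\lambda\in\T}\Big|\sum_{j=1}^mjX_j\lambda^{j-1}\Big|.$$
For basis vectors this was shown in \cite{NPTZ}, and there the Kobayashi metric has the same limit. The last example shows that for general $X$ the lower limit of $n\hat\kappa_\G(0;X)$ can be larger by a factor of order $\log m$.

\end{document}
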